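\documentclass[12pt]{amsart}

\numberwithin{equation}{section}

\usepackage{amsmath, amssymb, amsfonts}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=red, linkcolor=blue, urlcolor=red}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\D}{\Delta}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Log canonical foliations on toroidal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

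\begin{document}

\begin{abstract}
Spicer and Tasin showed that, on a toroidal variety, a suitable twist of the canonical divisor of a log canonical rank one foliation is linearly equivalent to $K_X+\Gamma$ for a log canonical pair $(X,\Gamma)$. We give a short proof, by expanding a form which defines the foliation in a basis of logarithmic forms. We also correct the twist in their statement.

The proof works in every rank. This answers a question of theirs, and gives the DCC for volumes of log canonical foliations on log homogeneous varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much more is known about the divisor $K_X+\Gamma$ of a log canonical pair than about the canonical divisor $K_\cF$ of a foliation, so it is useful to know when $K_\cF$ can be written in that form. Spicer and Tasin \cite[Theorem 1.1]{ST26} did this, up to a twist, for rank one foliations on toroidal varieties, through a local study of their singularities. Our aim is to show that no such study is needed. A direct comparison of discrepancies proves the following more general statement.

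\begin{theorem}\label{thm:main}
Let $X$ be a normal projective variety of dimension $n$. Suppose we are given:
\begin{enumerate}
\item a reduced divisor $B$ such that $(X,B)$ is log canonical and $T_X(-\log B)$ is locally free;
\item a foliation $\cF$ of rank $n-q$ and a $\Q$-divisor $\D\ge 0$ such that $(\cF,\D)$ is log canonical;
\item a Cartier divisor $L$ such that $\bigl(\bigwedge^{q}T_X(-\log B)\bigr)\otimes\cO_X(L)$ is globally generated.
\end{enumerate}
Then, for some reduced divisor $\Gamma$, the pair $(X,\D+\Gamma)$ is log canonical and
\[
K_X+\D+\Gamma\sim K_\cF+\D+L.
\]
\end{theorem}

Pairs as in (1) are toroidal by \cite{Bergner}, but we will not use this. The theorem of Spicer and Tasin is the case $r=1$, with $\D$ integral, of the next corollary. The case $r>1$ answers \cite[Question 1.9]{ST26}.

\begin{corollary}\label{cor:ST}
Let $(X,B)$ be a projective log canonical pair of dimension $n$ with $B$ reduced, and let $D$ be a Cartier divisor such that $T_X(-\log B)\otimes\cO_X(D)$ is a globally generated vector bundle. Then for every log canonical foliated pair $(\cF,\D)$ of rank $r$ on $X$ there is a reduced divisor $\Gamma$ such that $(X,\D+\Gamma)$ is log canonical and
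\[
K_X+\D+\Gamma\sim K_\cF+\D+(n-r)D.
\]
\end{corollary}

There is one difference from the statement printed in \cite{ST26}, which has $D$ where we have $(n-1)D$. \emph{With the twist $D$ the statement is false}: Example \ref{ex:twist} gives a counterexample in each dimension $n\neq 2$. The divisor $\Gamma$ in \cite{ST26} is cut out by a wedge product involving $n-1$ sections of $T_X(-\log B)\otimes\cO_X(D)$, each of which contributes a copy of $D$. So $(n-1)D$ is also the twist which that construction produces. The two statements coincide if $n=2$ or $D=0$, and all the applications in \cite{ST26} have $D=0$. By Theorem \ref{thm:main}, the printed conclusion holds more generally whenever $\bigl(\bigwedge^{n-1}T_X(-\log B)\bigr)\otimes\cO_X(D)$ is globally generated.

\subsection{Volumes}

Following \cite{ST26}, we call $X$ log homogeneous if it satisfies the hypotheses of Corollary \ref{cor:ST} for some $B$ and for $D=0$. Pereira asked whether the volumes of log canonical foliated pairs with $K_\cF+\D$ nef and big satisfy the descending chain condition (DCC), see \cite[Question 1.2]{ST26}. On log homogeneous varieties this was proven in \cite[Corollary 1.3]{ST26} for rank one and reduced $\D$. The same deduction now applies without these two restrictions.

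\begin{corollary}[DCC in any rank]\label{cor:DCC}
Fix $n\in\Z_{>0}$ and a DCC set $I\subset[0,1]\cap\Q$. Consider all log canonical foliated pairs $(\cF,\D)$ on log homogeneous varieties of dimension $n$ such that the coefficients of $\D$ lie in $I$. Then
\begin{enumerate}
\item the numbers $\vol(K_\cF+\D)$ form a DCC set;
\item there is a positive integer $m=m(n,I)$ such that $|\lfloor m(K_\cF+\D)\rfloor|$ defines a birational map whenever $K_\cF+\D$ is big.
\end{enumerate}
\end{corollary}

\subsection{Sketch of proof}

We keep the idea of \cite{ST26} that $\Gamma$ should be a tangency divisor. If $\omega$ is a $q$-form defining $\cF$, then $\Gamma$ is cut out by $\omega(v)$, where $v$ is a general section of the bundle in (3).

What changes is the proof that $(X,\D+\Gamma)$ is log canonical. In \cite{ST26} one passes to toric charts, small modifications and finite covers, and applies the criterion of McQuillan and Panazzolo \cite{MP13} on the linear part of a log canonical vector field. One then degenerates to the tangent cone and treats the resulting hypersurfaces by the combinatorics of non-nilpotent matrices, inversion of adjunction and Howald's theorem. We use none of these steps, nor the recent extension \cite{BS26} of the criterion to locally free foliations of higher rank.

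Instead, we look at the multiplicity $c_E$ of the general tangency divisor along a divisor $E$ over $X$. Locally, the functions $\omega(v)$ generate the same ideal as the coefficients of $\omega$ in a basis of logarithmic forms. These forms stay logarithmic along $E$, and this gives
\[
c_E\le 1-\varepsilon(E),
\]
where $\varepsilon(E)$ is $0$ if $E$ is invariant and $1$ otherwise. On a resolution $\pi\colon Y\to X$ we have
\[
\pi^*(K_X+\D+\Gamma)=K_Y+M+\sum_E\bigl(c_E-a(E,\cF,\D)\bigr)E,
\]
with $M$ general in a free linear system. The definition of a log canonical foliated pair, $a(E,\cF,\D)\ge-\varepsilon(E)$, then shows that every coefficient is at most one.

The only results quoted in the proof of Theorem \ref{thm:main} are resolution of singularities (including the lifting of vector fields to the functorial resolution), Bertini's theorem, and the fact that log canonicity of a pair can be checked on one log resolution.

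\section{Foliations and logarithmic forms}

\textbf{Notations.}
All varieties are defined over $\C$, and our conventions on pairs are those of \cite{KM98}. A reduced divisor is effective and may be zero. We denote by $T_X(-\log B)$ the sheaf of vector fields preserving the ideal of $B$.

Let $X$ be a normal variety of dimension $n$. A \textbf{model} of $X$ is a proper birational morphism $\pi\colon Y\to X$ with $Y$ normal. A \textbf{divisor over} $X$ is a prime divisor $E$ on some model, possibly $X$ itself. We identify rational functions, forms and vector fields on all models.

Given such an $E$, let $R_E\subset\C(X)$ be its valuation ring, and choose \'etale coordinates $t,y_2,\dots,y_n\in R_E$ at a general point of $E$, with $E=\{t=0\}$. For a rational form $\eta$, let $\ord_E\eta$ be the least order along $E$ of its coefficients in these coordinates. If $\eta\ne0$, set $\ddiv_Y\eta=\sum_{E\subset Y}(\ord_E\eta)E$. On every model, $K_Y$ denotes the divisor of one fixed rational $n$-form.

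A \textbf{foliation} $\cF$ of rank $n-q$ is a saturated subsheaf $T_\cF\subset T_X$ of that rank which is closed under the Lie bracket. Its canonical class is given by $\cO_X(-K_\cF)\cong\det T_\cF$. A \textbf{defining form} of $\cF$ is the wedge product $\omega$ of a $\C(X)$-basis of the rational $1$-forms vanishing on $T_\cF$. The same $q$-form defines the induced foliation $\cF_Y$ on any model $Y$. Outside a set of codimension two, the conormal sheaf $N^*$ of $\cF_Y$ is a subbundle of $\Omega^1_Y$, and $\omega$ is a rational section of $\det N^*\subset\Omega_Y^q$ with divisor $\ddiv_Y\omega$. So we may and do take
\begin{equation}\label{eq:KF}
K_{\cF_Y}=K_Y-\ddiv_Y\omega .
\end{equation}

A divisor $E=\{t=0\}$ is \textbf{invariant} if $dt$ lies in the fibre of $N^*$ at a general point of $E$. We set $\varepsilon(E)=0$ in this case and $\varepsilon(E)=1$ otherwise. Thus
\begin{equation}\label{eq:inv}
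\varepsilon(E)=1\quad\Longleftrightarrow\quad\ord_E(dt\wedge\omega)=\ord_E\omega .
\end{equation}

A \textbf{foliated pair} $(\cF,\D)$ consists of a foliation and a $\Q$-divisor $\D\ge0$ with $K_\cF+\D$ $\Q$-Cartier. Its discrepancies are defined by
\begin{equation}\label{eq:discrep}
K_{\cF_Y}=\pi^*(K_\cF+\D)+\sum_{E\subset Y}a(E,\cF,\D)E,
\end{equation}
and it is \textbf{log canonical} if $a(E,\cF,\D)\ge-\varepsilon(E)$ for every divisor $E$ over $X$.

\begin{remark}
Some authors impose this inequality on exceptional divisors only. For $n\ge2$ this makes no difference. At a general point of a component $P$ of $\D$, of coefficient $\delta$, there are analytic coordinates in which $\cF$ is defined by $dx_1\wedge\dots\wedge dx_q$ and $P=\{x_j=0\}$ for some $j$. The blow-up of this point with weights $w_1,\dots,w_n$ has $a+\varepsilon=w_{q+1}+\dots+w_n-\delta w_j$. Letting $w_j\to\infty$ gives $\delta\le\varepsilon(P)$.
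\end{remark}

\subsection{Logarithmic forms}

A rational form is \textbf{logarithmic along} $E$ if it is an $R_E$-linear combination of wedge products of $dt/t,dy_2,\dots,dy_n$. Such forms are closed under wedge product. They include $dg/g$ for every $g\in\C(X)^*$, as one sees by writing $g=ut^k$ with $u$ a unit of $R_E$.

The first lemma expresses the well-known logarithmic meaning of $\varepsilon(E)$, cf.\ \cite[\S 2.6]{BS26}.

\begin{lemma}\label{lem:eps}
Let $\omega$ be a defining form of $\cF$ and let $k\in\Z$. If $t^{-k}\omega$ is logarithmic along $E$, then
\[
k\le\ord_E\omega+1-\varepsilon(E).
\]
\end{lemma}

\begin{proof}
If $\eta$ is logarithmic along $E$, then neither $t\eta$ nor $dt\wedge\eta$ has a pole along $E$. Hence $k\le\ord_E\omega+1$ and $k\le\ord_E(dt\wedge\omega)$. The first inequality is the claim when $\varepsilon(E)=0$. By \eqref{eq:inv}, the second is the claim when $\varepsilon(E)=1$.
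\end{proof}

To handle the singularities of $(X,B)$ we use the following property of the functorial log resolution $\rho\colon Z\to X$ of a normal variety $X$ with a reduced divisor $B$, see \cite[Corollary 4.7]{GKK10}. Let $B_Z$ be the reduced snc divisor formed by the strict transform of $B$ and the exceptional divisors. Then, for $U\subset X$ open, \emph{every section of $T_X(-\log B)$ on $U$ lifts to a section of $T_Z(-\log B_Z)$ on $\rho^{-1}(U)$}.

The next lemma is known: it is a special case of \cite[Theorem 1.1]{GKK10}. We include the short direct argument, which is the one used by Druel for the Zariski--Lipman conjecture \cite[proof of Theorem 5.2]{Druel}; see also \cite{Bergner}.

\begin{lemma}\label{lem:log}
Let $(X,B)$ be log canonical with $B$ reduced. Suppose that $T_X(-\log B)$ is free with basis $\xi_1,\dots,\xi_n$, and let $\eta_1,\dots,\eta_n$ be the dual rational $1$-forms. Then each $\eta_i$ is logarithmic along every divisor $E$ over $X$.
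\end{lemma}

\begin{proof}
The form $\eta=\eta_1\wedge\dots\wedge\eta_n$ has $\ddiv_X\eta=-B$. As $(X,B)$ is log canonical, $\eta$ is a section of the line bundle $\Omega^n_Z(\log B_Z)$. By the lifting property, $\xi=\xi_1\wedge\dots\wedge\xi_n$ is a section of the dual line bundle. Since $\eta(\xi)=1$, the section $\xi$ vanishes nowhere. So the $\xi_i$ are a basis of $T_Z(-\log B_Z)$, and the $\eta_i$ are a basis of $\Omega^1_Z(\log B_Z)$.

Take a closed point $z$ in the centre of $E$ on $Z$, and local coordinates $z_1,\dots,z_n$ at $z$ adapted to $B_Z$. Each $\eta_i$ is a combination of the forms $dz_j/z_j$ with coefficients in $\cO_{Z,z}\subset R_E$, so it is logarithmic along $E$.
\end{proof}

\section{Multiplicities of tangency divisors}\label{s:mult}

In this section we assume the hypotheses of Theorem \ref{thm:main} and fix a defining form $\omega$ of $\cF$. Let $v_1,\dots,v_m$ be global sections generating $\bigl(\bigwedge^qT_X(-\log B)\bigr)\otimes\cO_X(L)$. We view them as rational $q$-vector fields through the inclusion $\cO_X(L)\subset\C(X)$, and put
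\[
f_i=\omega(v_i)\in\C(X).
\]
The $v_i$ span all rational $q$-vector fields over $\C(X)$, so the $f_i$ are not all zero. For a prime divisor $E$ on a model $\pi\colon Y\to X$, define the integer
\begin{equation}\label{eq:c}
c_E=\min_i\ord_Ef_i+\mult_E\pi^*L-\ord_E\omega .
\end{equation}
On a given model only finitely many $c_E$ are non-zero.

\begin{proposition}\label{prop:key}
For every divisor $E$ over $X$ we have $c_E\le1-\varepsilon(E)$. If $E$ is a divisor on $X$, then also $c_E\ge0$.
\end{proposition}

\begin{proof}
Replace $X$ by an affine open set which meets the centre of $E$, on which $L=\ddiv h$ and $T_X(-\log B)$ has a basis $\xi_1,\dots,\xi_n$. Let $\eta_1,\dots,\eta_n$ be the dual basis. For $J\subset\{1,\dots,n\}$ with $|J|=q$, write $\xi_J$ and $\eta_J$ for the corresponding wedge products. Then
\begin{equation}\label{eq:expand}
\omega=\sum_J\omega(\xi_J)\,\eta_J .
\end{equation}
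Set $k=\min_J\ord_E\omega(\xi_J)$. The $hv_i$ and the $\xi_J$ generate the same $\cO_X$-module, hence so do the $hf_i$ and the $\omega(\xi_J)$. Therefore
\[
c_E=k-\ord_E\omega .
\]
By \eqref{eq:expand} and Lemma \ref{lem:log}, the form $t^{-k}\omega$ is logarithmic along $E$. Lemma \ref{lem:eps} now gives $c_E\le1-\varepsilon(E)$.

If $E$ is a divisor on $X$, the $\xi_J$ are regular along $E$, so $k\ge\ord_E\omega$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

What remains is the usual Bertini argument on a resolution, as in \cite[Theorem 4.8]{Kollar97}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We keep the notation of Section \ref{s:mult}. The divisor $\Phi=\sum_{E\subset X}c_EE$ is effective by Proposition \ref{prop:key}. Choose a log resolution $\pi\colon Y\to X$ of $(X,\D+\Phi)$ on which the map $(f_1:\dots:f_m)$ to $\PP^{m-1}$ is a morphism.

Let $\lambda\in\C^m$ be general, let $f=\sum\lambda_if_i$, and let $M$ be the pullback to $Y$ of the corresponding hyperplane. Then $\ddiv_Yf=M+\sum_E(\min_i\ord_Ef_i)E$, so \eqref{eq:c} gives
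\begin{equation}\label{eq:tang}
\ddiv_Yf+\pi^*L-\ddiv_Y\omega=M+\sum_{E\subset Y}c_EE .
\end{equation}
Let $\Gamma$ be the pushforward of this divisor:
\[
\Gamma=\ddiv_Xf+L-\ddiv_X\omega=\pi_*M+\Phi .
\]
It is an effective $\Z$-divisor, and by \eqref{eq:KF}
\[
K_X+\D+\Gamma=K_\cF+\D+L+\ddiv_Xf .
\]
This is the required linear equivalence, and it shows that $K_X+\D+\Gamma$ is $\Q$-Cartier. Pulling back, and using \eqref{eq:discrep}, \eqref{eq:KF} and \eqref{eq:tang} in turn, we get
\[
\pi^*(K_X+\D+\Gamma)=K_Y+M+\Theta,\qquad
\Theta=\sum_{E\subset Y}\bigl(c_E-a(E,\cF,\D)\bigr)E .
\]
By Proposition \ref{prop:key} and the log canonicity of $(\cF,\D)$,
\[
c_E-a(E,\cF,\D)\le\bigl(1-\varepsilon(E)\bigr)+\varepsilon(E)=1 .
\]

The divisor $\Theta$ does not depend on $\lambda$, and it has snc support because $\pi_*\Theta=\Phi+\D$. By Bertini's theorem, $M$ is smooth (possibly empty), it shares no component with $\Theta$, and $M+\Theta$ has snc support. All coefficients of $M+\Theta$ are thus at most one, so $(X,\D+\Gamma)$ is log canonical by \cite[Lemma 2.30 and Corollary 2.31]{KM98}. In particular the coefficients of $\D+\Gamma$ are at most one. Since $\D\ge0$, the divisor $\Gamma$ is reduced and has no component in common with $\D$.
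\end{proof}

\section{Proof of corollaries}

\begin{proof}[Proof of Corollary \ref{cor:ST}]
Put $q=n-r$. The bundle
\[
\textstyle\bigwedge^q\bigl(T_X(-\log B)\otimes\cO_X(D)\bigr)\cong\bigl(\bigwedge^qT_X(-\log B)\bigr)\otimes\cO_X(qD)
\]
is globally generated, so Theorem \ref{thm:main} applies with $L=qD$.
\end{proof}

In rank one, the twist $(n-1)D$ cannot be replaced by $D$, even for a regular foliation on a smooth variety.

\begin{example}\label{ex:twist}
For each $n\ne2$ we give a smooth projective $X$, a log canonical rank one foliation $\cF$ and a divisor $D$ such that $T_X(D)$ is globally generated but
\[
|K_\cF+D-K_X|=\emptyset .
\]
Here $B=\D=0$. For $n=1$, take $X=\PP^1$, $T_\cF=T_X$ and $D$ of degree $-1$.

For $n\ge3$ we first construct a surface. Let $A$ be an abelian threefold and $W=A/\{\pm1\}$. The smooth locus $W^\circ$ has finite complement, and $A\to W$ is \'etale over it. The odd functions on $A$ define a line bundle $\cP$ on $W^\circ$ with $\cP^{\otimes2}\cong\cO_{W^\circ}$. The translation invariant $1$-forms on $A$ are odd, so $\Omega^1_{W^\circ}\cong\cP^{\oplus3}$.

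Let $S\subset W^\circ$ be a general hyperplane section of $W$ in some projective embedding, and let $H$ be the hyperplane class on $S$. Adjunction gives $\cO_S(H-K_S)\cong\cP|_S$. Hence
\[
T_S(H)\cong\Omega^1_S(H-K_S)\cong\Omega^1_S\otimes\cP|_S
\]
is a quotient of $(\Omega^1_{W^\circ}\otimes\cP)|_S\cong\cO_S^{\oplus3}$, and so is globally generated. The preimage of $S$ in $A$ is a smooth ample divisor. It is therefore connected and carries no non-zero odd regular function. Thus $|H-K_S|=\emptyset$.

Now let $X=S\times(\PP^1)^{n-2}$, let $D$ be the pullback of $H$, and let $\cF$ be the foliation tangent to the last factor. The bundle $T_X(D)$ is globally generated, because $T_S(H)$, $\cO_S(H)$ and $T_{\PP^1}$ are. The sheaf $\cO_X(K_\cF)$ is locally generated by $dz$, where $z$ is a coordinate on the last factor. This form stays regular on every model, so all discrepancies of $\cF$ are non-negative and $\cF$ is log canonical. A member of $|K_\cF+D-K_X|$ would restrict, on a general slice $S\times\{y\}$, to a member of $|H-K_S|$. So there is none.
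\end{example}

\begin{proof}[Proof of Corollary \ref{cor:DCC}]
Corollary \ref{cor:ST} with $D=0$ gives a projective log canonical pair $(X,\D+\Gamma)$, with coefficients in the DCC set $I\cup\{1\}$, such that $K_X+\D+\Gamma$ and $K_\cF+\D$ differ by a principal divisor. By \cite[Theorem 1.3]{HMX14}, both assertions hold for the log canonical divisors of projective log canonical pairs of fixed dimension with coefficients in a fixed DCC set. Hence they hold for $K_\cF+\D$.
\end{proof}

\end{document}
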